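# The cop number of a dense random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the game of *Cops and Robber* a team of cops pursues a robber along the edges of a graph, and the *cop number* is the size of the smallest team that is sure to catch him. Łuczak and Prałat showed in 2010 that, for $np=n^{\alpha+o(1)}$, the exponent of the cop number of the binomial random graph $G(n,p)$ is a zigzag function of $\alpha$. Their bounds differ by a factor of order $\ln n$ on the descending segments of the zigzag and by constant factors on the ascending ones. We close these gaps. We determine the cop number up to a factor $1+o(1)$ for all but countably many $\alpha\in(0,1)$, including every irrational $\alpha$, and up to a constant factor for every $\alpha\in(0,1)$. In particular, its largest order in this range is $\sqrt{n/\ln n}$.

## 1. Introduction and results

### 1.1. Motivation

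*Cops and Robber* is played by two players on a graph $G$. One player places some cops on vertices of $G$, and then the other places a robber. In each round first every cop, and then the robber, either stays put or crosses an edge. All positions are visible, and the cops win if one of them ever shares a vertex with the robber. The game goes back to Quilliot [15] and to Nowakowski and Winkler [13]. The least number of cops that can force a win is the *cop number* $c(G)$, introduced by Aigner and Fromme [1].

Much of the subject is driven by Meyniel's conjecture [9] that $c(G)=O(\sqrt n)$ for every connected graph on $n$ vertices. Erde [7] recently proved the bound $O(n^{3/4}\ln n)$, and reports that Geneson obtained essentially the same bound independently.

Random graphs have long been a test case. Bonato, Hahn and Wang [3] found the asymptotics of $c(G(n,p))$ for constant $p$. Bonato, Prałat and Wang [4] showed that whp (with probability tending to one) its order is $(\ln n)/p$ when $np=n^{\alpha+o(1)}$ and $\alpha>1/2$. For smaller $\alpha$, Łuczak and Prałat found the following picture.

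**Theorem 1.1** ([12, Theorem 1.1]). *Let $j\in\mathbb N$ and $d=np=n^{\alpha+o(1)}$.*

1. *If $\frac1{2j+1}<\alpha<\frac1{2j}$, then whp $c(G(n,p))=\Theta(d^j)$.*
2. *If $\frac1{2j}<\alpha<\frac1{2j-1}$, then whp $c(G(n,p))$ is $\Omega(n/d^j)$ and $O(n\ln n/d^j)$.*

Later work concentrated on uniform upper bounds. Bollobás, Kun and Leader [2] proved the bound $O(\sqrt n\ln n)$ down to logarithmic degrees, and Prałat and Wormald [14] improved it to $O(\sqrt n)$. Erde, Kang, Lehner, Mohar and Schmid [8] obtained zigzag upper bounds for random hypergraphs, and Dias [6] removed the logarithm from their uniform bound under a slightly stronger hypothesis.

The value of $c(G(n,p))$ itself has remained open. To our knowledge, its order was not known on any descending segment with $j\ge2$, and its leading constant was not known for any $\alpha<1$. In this paper we settle both questions.

### 1.2. Main results

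Throughout, $j\in\mathbb N$ and $\alpha\in(0,1)$ are fixed and $d=np=n^{\alpha+o(1)}$. Our first result shows that the logarithm in Theorem 1.1 is necessary.

**Theorem 1.2.** *If $\frac1{2j}<\alpha<\frac1{2j-1}$, then whp*
$$c(G(n,p))=\Big(2\alpha-\frac1j+o(1)\Big)\frac{n\ln n}{d^j}.$$

On an ascending segment the leading constant is a step function of $\alpha$ with infinitely many steps. We use the convention $0^0=1$.

**Theorem 1.3.** *Let $\frac1{2j+1}<\alpha<\frac1{2j}$, suppose that $\alpha/(1-2j\alpha)$ is not an integer, and let $r$ be its integer part. Then whp*
$$c(G(n,p))=\Big(\frac{(j-1)^{j-1}}{r\,j^j}+o(1)\Big)d^j.$$

At the steps the order is $d^j$ by Theorem 1.1. This leaves the turning points of the zigzag.

**Theorem 1.4.** *The following hold whp.*

1. *If $\alpha=\frac1{2j+1}$, then $c(G(n,p))=\Theta\big(d^j+n\ln n/d^{j+1}\big)$.*
2. *If $\alpha=\frac1{2j}$ and $\mu=d^{2j}/n$, then*
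$$c(G(n,p))=\Theta\left(\frac{d^j}{\mu+\ln n}\,\ln\Big(\frac{\mu}{\ln n}+\frac{\ln n}{\mu}\Big)\right).$$

With $x=\mu/\ln n$, the last expression equals $\sqrt{n/\ln n}\cdot\frac{\sqrt x}{1+x}\ln(x+1/x)$, and the second factor is bounded. Away from $\alpha=\frac1{2j}$ the cop number is polynomially smaller than $\sqrt n$. We thus obtain the sharp form of the Prałat–Wormald bound at polynomial densities.

**Corollary 1.5.** *For every $\alpha\in(0,1)$, whp $c(G(n,p))=O(\sqrt{n/\ln n})$. This order is attained when $d^{2j}=\Theta(n\ln n)$ for some $j\in\mathbb N$.*

### 1.3. Techniques

We start from the surrounding strategy of [8, 12]. Cops are placed at random, and expansion together with Hall's theorem matches a separate cop to every vertex that the robber could reach in $j$ moves. This treats all escape routes at once, which is wasteful. We therefore use it only for small reserve teams, which we call *patrols*. The idea of completing a partial encirclement with a second team is due to Prałat and Wormald [14].

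Most of our cops instead thin out the tree of escape routes one level at a time. A cop assigned to a route that the robber does not take can be used again. On a descending segment, stationary cops reduce the branching of the tree by a polynomial factor, until a patrol can cover what is left. On an ascending segment, each cop can choose a move that closes $r$ routes at once, and repeating this eventually closes them all.

For the lower bounds the robber has two strategies. In the first he maintains a whole tree of safe routes, whose leaves are too numerous for the cops to interfere with. For $j=1$ this reduces to the argument of [4]. In the second he minimises a weight function, adapted from the work of Bradshaw, Hosseini, Mohar and Stacho [5] on graphs of high girth. The new difficulty there is to count exactly what the cops gain from short cycles.

### 1.4. Outline of the paper

Section 2 contains notation, the basic properties of $G(n,p)$ and the construction of patrols. The upper bounds are proved in Section 3 and the lower bounds in Section 4. The estimates on neighbourhoods and walks are proved in Section 5, and Section 6 lists some open questions.

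## 2. Preliminaries

Write $G=G(n,p)$, $V=V(G)$ and
$$\mu=\frac{d^{2j}}n,\qquad \gamma=1-2j\alpha,\qquad \Lambda=\ln\Big(\frac\mu{\ln n}+\frac{\ln n}\mu\Big),\qquad \theta_j=\max_{0\le y\le1}y(1-y)^{j-1}=\frac{(j-1)^{j-1}}{j^j}.$$
We assume that $n$ is large, and ignore rounding where it has no effect. For a vertex or set $A$, let $B_i(A)$ be the set of vertices at distance at most $i$ from $A$. A walk is *reduced* if it never crosses an edge and immediately crosses it back.

The robber starts at $v_0$ and moves to $v_t$ in round $t$. Thus the cops know $v_0,\dots,v_t$ when they move in round $t+1$, and they win if that move leaves a cop on $v_t$.

**Lemma 2.1.** *There is a constant $K=K(\alpha)$ such that, for all fixed $i,k\in\mathbb N$ and $\varepsilon>0$, whp the following hold.*

- **(P.1)** *If $i\alpha<1$, then $|B_i(A)|=(1+O(n^{-\eta}))|A|d^i$ whenever $1\le|A|\le k$, where $\eta=\eta(\alpha)>0$.*
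- **(P.2)** *$|B_i(A)|\ge4^{-i}\min\{|A|d^i,n\}$ for every $A\subseteq V$.*
- **(P.3)** *If $i\alpha<1$, then any two vertices, equal or not, are joined by at most $K$ reduced walks of length at most $i$.*
- **(P.4)** *Any two vertices are joined by at most $n^\varepsilon(1+d^i/n)$ reduced walks of length $i$.*

We assume these properties in Sections 2–4. Note that (P.1) makes every degree $(1+O(n^{-\eta}))d$.

We use three standard tools. The Chernoff bounds [11, Theorem 2.1] state that a binomial variable $X$ satisfies
$$\mathbb P[X\le\mathbb EX-t]\le e^{-t^2/(2\mathbb EX)},\qquad \mathbb P[X\ge\mathbb EX+t]\le e^{-t^2/(2\mathbb EX+2t/3)}.$$
Janson's inequality [11, Theorem 2.14] concerns the number $X$ of members of a family of edge sets that are present in $G$. It gives $\mathbb P[X=0]\le\exp(-(\mathbb EX)^2/2\bar\Delta)$, where $\bar\Delta$ is the expected number of ordered pairs of present members, equal or not, that share an edge. Hall's theorem [10] states that one side of a bipartite graph can be matched into the other if each of its subsets $A$ has at least $|A|$ neighbours.

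The next lemma is the argument of [8, Claim 1] and [12], applied to all small sets at once.

**Lemma 2.2.** *Suppose that $m\ge\ln n$ and $md^{j+1}\ge n\ln n$. Then there is a set $Y$ with $|Y|\le4^{j+4}m$ such that every $A\subseteq V$ with $|A|\le m$ has an injection $f\colon A\to Y$ with $\operatorname{dist}(x,f(x))\le j+1$ for all $x\in A$.*

*Proof.* Let $q=32\cdot4^{j+1}m/n$. If $q\ge1$, take $Y=V$. Otherwise include each vertex in $Y$ independently with probability $q$, so that whp $|Y|\le2qn$.

Let $a_0=\lceil m/\ln n\rceil$ and $|A|=a\le a_0$. By (P.2),
$$\mathbb E\,|Y\cap B_{j+1}(A)|\ge32\min\{a\ln n,m\}\ge16a\ln n.$$
The probability of falling below half the mean is at most $n^{-2a}$. By a union bound, whp $|Y\cap B_{j+1}(A)|\ge\min\{a\ln n,m\}$ for all such $A$. A larger set contains a subset of size $a_0$, and so has at least $m$ vertices of $Y$ within distance $j+1$. Hall's condition therefore holds for all sets of size at most $m$. ∎

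Cops placed on such a set form a *patrol of strength $m$*. A patrol waits until it is *sent* to a set $A$ with $|A|\le m$, and then occupies $A$ for the rest of the game. If it is sent in round $t+1$, it catches the robber if $v_s\in A$ for some $s\ge t+j$.

## 3. Proofs of the upper bounds

Each of the three proofs rests on a claim. We prove the claims at the end of the section.

### Proof of the upper bound in Theorem 1.2

Fix $\kappa$ with $2\alpha-1/j<\kappa<\alpha$, and $\varepsilon>0$ with $j(\alpha-\kappa+\varepsilon)<1-j\alpha$. Put $b=n^{\alpha-\kappa+\varepsilon}$ and $m=n/d^j$. Then $b^j\le m$, and $|B_{j-1}(v)|\le m$ for every $v$.

Given sets $Y,\Gamma\subseteq V$, call a vertex $x$ *$\Gamma$-open* if $\operatorname{dist}(x,\Gamma)\ge j$ and fewer than $K$ vertices of $Y$ lie in $B_j(x)\setminus B_{2j-1}(\Gamma)$.

**Claim 1.** *There is a set $Y$ of size at most $(\kappa+o(1))n\ln n/d^j$ such that, whenever $1\le|\Gamma|\le j$, every ball $B_1(y)$ contains at most $b$ vertices that are $\Gamma$-open.*

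Place a cop on each vertex of $Y$, and add $j+1$ patrols of strength $m$. This uses at most $(\kappa+o(1))n\ln n/d^j$ cops. For $0\le t\le j-1$, send a patrol to $B_{j-1}(v_t)$ in round $t+1$. Write $\Gamma_t=\{v_0,\dots,v_{t-1}\}$. These patrols force
$$\operatorname{dist}(v_{t+j-1},\Gamma_t)\ge j\qquad(1\le t\le j).\tag{3.1}$$

For $1\le t\le j$, the cops on $Y$ act as follows in round $t+1$. Call $u\in Y$ *eligible* for $x\in B_{j-1}(v_t)$ if $u\in B_j(x)\setminus B_{2j-1}(\Gamma_t)$. Let $T_t$ be the set of vertices with at least $K$ eligible cops.

If $u$ is eligible for $x$, then $\operatorname{dist}(v_{t-1},u)\ge2j$. Hence $\operatorname{dist}(v_t,u)=2j-1$, and $x$ is the vertex at distance $j-1$ from $v_t$ on a shortest path from $v_t$ to $u$. By (P.3), $u$ is eligible for at most $K$ vertices. Hall's theorem therefore matches $T_t$ to distinct eligible cops.

None of these cops has moved before, since those used earlier started in $B_{2j-1}(\Gamma_t)$. They walk to their targets and arrive by round $t+j$, so the robber is caught if $v_{t+j-1}\in T_t$. Together with (3.1), this shows that he survives round $2j$ only if $v_{t+j-1}$ is $\Gamma_t$-open for every $1\le t\le j$.

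All of $\Gamma_1,\dots,\Gamma_j$ are known in round $j$. By Claim 1, at most $b^j\le m$ possibilities then remain for $v_{2j-1}$. The last patrol is sent to these vertices in round $j$, and catches him. Since $\kappa$ can be arbitrarily close to $2\alpha-1/j$, the bound follows. ∎

### Proof of the upper bound in Theorem 1.3

We use only that $\gamma>0$ and that $r$ is a positive integer with $r\gamma<\alpha$. Fix $\theta>\theta_j$. Put $y_t=0$ for $t<0$, and define
$$y_t=\min\Big\{1,\ \theta\Big/\prod_{i=1}^{j-1}(1-y_{t-i})\Big\}$$
for $t=0,1,\dots$ until the value $1$ appears. By induction the sequence is non-decreasing. If it never reached $1$, its limit would satisfy $y(1-y)^{j-1}=\theta>\theta_j$. So $y_L=1$ for some constant $L$. Fix a small $\delta>0$ and let $a=\lceil\delta d^j\rceil$.

**Claim 2.** *For every constant $C$, whp the following holds. If $U,A_1,\dots,A_r$ are pairwise disjoint sets of size $a$ and $|Z|\le Cd^j$, then some vertex $z\notin Z$ has a neighbour in $U$ and is within distance $j$ of each $A_i$.*

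We use $L+1$ patrols of strength $3ra$, which exist because $(2j+1)\alpha>1$. We also use $\theta d^j/r+(r+2)a$ *free* cops, placed on distinct vertices. The total is $(\theta/r+O(\delta))d^j$, with an implicit constant independent of $\delta$.

We first show that in round $t+1$, for each $0\le t\le L$, the cops can *close* any set $X_t\subseteq B_j(v_t)$ of size at most $(\theta+o(1))d^j$. This means that they will catch the robber if $v_{t+j}\in X_t$.

Call the sets $B_{j-1}(w)$ with $w\in B_1(v_t)$ *branches*. By (P.1), both the sum of their sizes and the size of their union are $(1+o(1))d^j$. So all but $o(d^j)$ vertices of $X_t$ lie in exactly one branch. Call these vertices *simple*.

While at least $2ra$ simple vertices are unassigned, do the following. Since each branch has at most $2d^{j-1}\le a$ vertices, we can choose sets $A_1,\dots,A_r$ of $a$ unassigned simple vertices each, so that no branch meets two of them. At least $(r+1)a$ free cops have not yet been used in this round, so the positions of $a$ of them form a set $U$ disjoint from all $A_i$. Let $Z$ consist of the old and new positions of the free cops. Claim 2 gives a vertex $z$. We move a cop from $U$ to $z$, and assign to him one vertex of $A_i\cap B_j(z)$ for each $i$.

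When this process stops, we send a patrol to the at most $3ra$ unassigned vertices of $X_t$.

After the robber's move, only the vertices in $B_{j-1}(v_{t+1})$ can be $v_{t+j}$. Each free cop has been assigned at most one of them. If he has one, he ceases to be free and walks to it, arriving by round $t+j+1$. Thus $X_t$ is closed. The remaining free cops are again on distinct vertices. Only $O(d^{j-1})$ free cops are lost per round, which justifies the count of unused cops above.

It remains to choose the sets $X_t$. Call a legal sequence of robber positions $(w_0,w_1,\dots)$ *live* if $w_s\notin X_{s-j}$ for all its indices $s\ge j$. In round $t+1$, let $R_t$ be the set of last vertices of the live sequences
$$(v_0,\dots,v_t,w_{t+1},\dots,w_{t+j-1}).$$
Form $X_t$ by taking $\lceil y_t|B_1(x)|\rceil$ vertices from $B_1(x)$ for each $x\in R_t$.

In such a sequence, the entry preceding $w_s$ lies in $R_{s-j}$ whenever $s\ge j$. So for each $s>t$ there are at most $(1-y_{s-j}+o(1))d$ choices for $w_s$. Hence
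$$|X_t|\le\Big(y_t\prod_{i=1}^{j-1}(1-y_{t-i})+o(1)\Big)d^j\le(\theta+o(1))d^j,$$
as required. Finally $X_L=B_1(R_L)$, so the robber has no live continuation and is caught. Letting $\delta\to0$ and then $\theta\to\theta_j$ gives the bound. ∎

### Proof of the upper bounds in Theorem 1.4

For part 1, send a single patrol of strength $2d^j+n\ln n/d^{j+1}$ to $B_j(v_0)$.

For part 2, let $m=\lceil\Lambda d^j/(\mu+\ln n)\rceil$. Since $\mu=n^{o(1)}$, we have $m=d^jn^{o(1)}$. Define the increasing function
$$g(\nu)=\nu+\frac{\ln n}{\ln(e+(\ln n)/\nu)}.$$

**Claim 3.** *Let $\xi=\alpha/40$. Whp the following holds for every $v$, every $A\subseteq B_j(v)$ with $|A|\ge m$, and every set $U$ of $m$ vertices outside $B_{2j-1}(v)$. Some $z\notin B_{2j-1}(v)$ has a neighbour in $U$ and satisfies $|B_j(z)\cap A|\ge\xi\,g(|A|d^j/n)$.*

Let $C$ be a large constant. Since $|B_{2j-1}(v)|=o(n)$, a random choice gives a set $Y$ of at most $2Cm$ vertices, at least $Cm/2$ of which lie outside $B_{2j-1}(v)$ for each $v$. Place a *squad* of $K$ cops on each vertex of $Y$, and add a patrol of strength $m$.

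In round $1$, start with $A=B_j(v_0)$. While $|A|\ge m$, use Claim 3 to move an unused squad to a vertex $z$, and delete $B_j(z)$ from $A$. Then send the patrol to what remains of $A$.

Reducing $|A|$ from $2^{1-i}d^j$ to $2^{-i}d^j$ takes at most $1+2^{-i}d^j/(\xi g(2^{-i}\mu))$ squads, and there are $O(\ln n)$ such phases. If $2^{-i}\mu\ge\ln n$, the fraction is $O(d^j/\mu)$, and this happens for $O(\Lambda)$ values of $i$. For the other $i$ it is
$$O\big(2^{-i}d^j\ln(e+2^i(\ln n)/\mu)/\ln n\big).$$
These terms sum to $O(\Lambda d^j/\ln n)$ if $\mu<\ln n$, and to $O(d^j/\mu)$ otherwise. So $O(m)$ squads are used in all. If $C$ is large enough, a suitable set $U$ is therefore always available.

A squad that moved to $z$ has $\operatorname{dist}(v_1,z)\ge2j-1$. By (P.3), the set $B_j(z)\cap B_{j-1}(v_1)$ has at most $K$ vertices, and the squad occupies all of them by round $j+1$. Hence $v_j$ is occupied in round $j+1$, either by a squad or by the patrol. ∎

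### Proofs of the claims

*Proof of Claim 1.* We first show that
$$|B_j(x)\cap B_{2j-1}(v)|=o(d^j)\quad\text{whenever }\operatorname{dist}(v,x)\ge j.\tag{3.2}$$
It suffices to count the vertices $u$ of the intersection with $\operatorname{dist}(x,u)=j$. Take shortest paths from $x$ to $u$ and from $v$ to $u$. Let $z$ be the first vertex of the former that lies on the latter, and let $i=\operatorname{dist}(x,z)$. Then $\operatorname{dist}(v,z)\le j-1+i$, so $1\le i\le j$.

Moreover, $z$ is reached after $i$ steps on a path from $x$ to $v$ of length at most $j-1+2i$. By (P.4), for any fixed $\varepsilon'>0$, the number of $u$ with a given $i$ is
$$O\big(n^{\varepsilon'}(1+d^{j-1+2i}/n)\,d^{j-i}\big)=O\big(n^{\varepsilon'}d^j(1/d+d^{2j-1}/n)\big).$$
As $(2j-1)\alpha<1$, this proves (3.2).

Now include each vertex in $Y$ independently with probability $q=\kappa\ln n/d^j$. Whp $Y$ has the required size. Fix $\Gamma$, $y$ and an integer $k>(j+2)/\varepsilon$.

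Let $A$ be a set of $k$ vertices at distance at least $j$ from $\Gamma$. By (P.1) and (3.2), the set $B_j(A)\setminus B_{2j-1}(\Gamma)$ has size $M=(1+o(1))kd^j$. If all vertices of $A$ are $\Gamma$-open, then it contains fewer than $kK$ vertices of $Y$. This has probability at most
$$\sum_{h<kK}(Mq)^h(1-q)^{M-h}=n^{-k\kappa+o(1)}.$$
So the expected number of $k$-sets of $\Gamma$-open vertices in $B_1(y)$ is at most $n^{k(\alpha-\kappa)+o(1)}$. By Markov's inequality, there are more than $b$ such vertices with probability at most $n^{-k\varepsilon+o(1)}$. A union bound over the $O(n^{j+1})$ pairs $(\Gamma,y)$ finishes the proof. ∎

*Proof of Claim 2.* Fix the sets. Let $T$ be the tree consisting of a centre, one leg of length $1$ and $r$ legs of length $j$. Assign $U$ to the end of the first leg, and $A_1,\dots,A_r$ to the ends of the others. To the other vertices of $T$ assign disjoint sets of size $\lfloor n/(2rj)\rfloor$ that avoid $Z$, $U$ and all $A_i$.

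Write $V_x$ for the set assigned to $x$. Let $X$ count the copies of $T$ in $G$ that have each $x$ in $V_x$. It suffices to show that $X>0$. Classifying pairs of copies by the set $S$ on which they agree gives
$$\bar\Delta\le(\mathbb EX)^2\sum_{S:\,e(T[S])\ge1}\frac1{\psi(S)},\qquad\text{where }\psi(S)=p^{e(T[S])}\prod_{x\in S}|V_x|.$$

The function $\psi$ is a product over the components of $T[S]$. An isolated vertex contributes at least $1$. A component with an edge that misses the centre contributes $\Omega(d^{j+1})$.

A component containing the centre contributes $\Theta(n)$ times one factor for each leg. This factor is $\Theta(d^{j+1}/n)$ for the complete first leg, $\Theta(\mu)$ for any other complete leg, and $\Omega(1)$ for an incomplete leg. So such a component contributes $\Omega(d^{j+1}\mu^r)=d^jn^{\alpha-r\gamma+o(1)}$.

Janson's inequality now gives $\mathbb P[X=0]\le\exp(-d^jn^{\alpha-r\gamma+o(1)})$. There are only $\exp(O(d^j\ln n))$ choices of the sets, and $r\gamma<\alpha$. ∎

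*Proof of Claim 3.* Fix $v$, and reveal the edges that have an end in $B_{2j-2}(v)$. Take a breadth-first search tree from $v$. For $x$ at depth $j$, let $Q_x$ be its set of descendants at depth $2j-1$, where $x$ counts as its own descendant.

The sets $Q_x$ are disjoint. By (P.1), there are $(1+O(n^{-\eta}))d^j$ of them, each has size at most $(1+O(n^{-\eta}))d^{j-1}$, and their union has size $(1+O(n^{-\eta}))d^{2j-1}$. Hence all but $o(m)$ vertices $x\in B_j(v)$ are at depth $j$ and satisfy $|Q_x|\ge d^{j-1}/2$. This conclusion and the estimate $|B_{2j-1}(v)|=(1+o(1))d^{2j-1}$ depend only on the revealed edges. Whp they hold for all $v$, so we may condition on any outcome for which they hold.

Fix $A$ and $U$, and let $\nu=|A|d^j/n=n^{o(1)}$. For $z\notin B_{2j-1}(v)\cup U$, the number of $x\in A$ such that $z$ has a neighbour in $Q_x$ stochastically dominates $X\sim\operatorname{Bin}(|A|/2,\,d^j/4n)$. All these $x$ lie in $B_j(z)$. We show that
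$$\mathbb P[X\ge\xi g(\nu)]\ge n^{-\alpha/2}.\tag{3.3}$$

If $\nu\ge\ln n$, then $g(\nu)\le2\nu$ and $\mathbb EX=\nu/8$, so (3.3) follows from the Chernoff bound. Otherwise let $\ell=\ln(e+(\ln n)/\nu)=o(\ln n)$, so that $g(\nu)\le3\ln n/\ell$. Split the trials into $h=\lceil\xi g(\nu)\rceil\le\ln n$ nearly equal groups. Each group contains a success with probability at least $\nu/(24\ln n)\ge e^{-5\ell}$. Thus $\mathbb P[X\ge h]\ge e^{-5\ell h}\ge n^{-15\xi-o(1)}$, which gives (3.3).

Independently, $z$ has a neighbour in $U$ with probability at least $\min\{mp,1\}/2=n^{o(1)}d^{j+1}/n$. Different vertices $z$ are independent. So no suitable $z$ exists with probability at most $\exp(-d^jn^{\alpha/2+o(1)})$. This allows a union bound over $v$ and the $\exp(d^jn^{o(1)})$ choices of $A$ and $U$. ∎

## 4. Proofs of the lower bounds

The lower bounds follow from two lemmas, one for each of the robber's strategies.

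**Lemma 4.1.** *Let $\frac1{2j}\le\alpha<\frac1j$ and $\varepsilon>0$. There is a constant $C$ such that, if $\sigma=\sigma(n)\ge1$ and $Ce^{(j+\varepsilon)\sigma}\ln n\le\mu$, then whp $c(G)>\sigma n/d^j$.*

**Lemma 4.2.** *Let $0<\theta<\theta_j$. Whp $c(G)>\theta d^j/\rho$ in each of the following cases.*

- *(a) $\alpha<\frac1{2j}$, and $\rho$ is a fixed positive integer $r$ with $(r+1)\gamma>\alpha$.*
- *(b) $\alpha=\frac1{2j}$, $\mu=O(\ln n)$, and $\rho=C\ln n/\Lambda$ for a suitable constant $C$.*

*Proof of the lower bounds in Theorems 1.2–1.4.* In Lemma 4.1 we take $\sigma=\ln(\mu/(C\ln n))/(j+\varepsilon)$. For Theorem 1.2 this equals $(2j\alpha-1+o(1))\ln n/(j+\varepsilon)$, and we let $\varepsilon\to0$. The lower bound in Theorem 1.3 is Lemma 4.2(a).

Part 1 of Theorem 1.4 follows from Lemma 4.2(a) with $r=1$, together with Lemma 4.1 for $j+1$ in place of $j$. For part 2, use Lemma 4.1 when $\mu/\ln n$ exceeds a large constant, and Lemma 4.2(b) otherwise. ∎

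### Proof of Lemma 4.1

Let $N=\lfloor\sigma n/d^j\rfloor$, $\pi=e^{-(1+\varepsilon/2j)\sigma}$ and $b=\pi d/32$. By the hypothesis on $\sigma$,
$$\frac{b^j}{N\ln n}\ge\frac{Ce^{\varepsilon\sigma/2}}{32^j\sigma}\ge\frac{C\varepsilon}{2\cdot32^j}.\tag{4.1}$$
Since $j\alpha<1$, it follows that $b=n^{\Omega(1)}$. Note also that $\sigma=O(\ln n)$.

Call a vertex *bad* for a set $Y$ if it lies outside $B_{j-1}(Y)$ but has fewer than $b$ neighbours outside $B_j(Y)$.

**Claim 4.** *Whp every $Y$ with $1\le|Y|\le N$ has $|V\setminus B_j(Y)|\ge\pi n/2$, and at most $4N\ln n/b$ vertices are bad for $Y$.*

Let $h=\lfloor b/2^{j+3}\rfloor$. A *fan* at $v$ is a family of reduced walks of length $j-1$ from $v$, in which each initial segment of length $i\le j-2$ is continued by exactly $2^{i+1}h$ different edges. For $j=1$ it consists of the trivial walk.

The robber maintains the following invariant whenever the cops, standing on a set $Y$, are about to move: *there is a fan at his position whose walks all end outside $B_j(Y)$*. This puts him at distance at least $2$ from $Y$, so he is never caught.

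Let $Y$ be the initial position of the cops. By Claim 4, $G-B_j(Y)$ has average degree at least $b/2$, and so has a subgraph of minimum degree at least $b/4$. There is a fan at any vertex of this subgraph, and the robber starts at one.

Suppose that the invariant holds and the cops move to $Y'$. The walks of the fan end outside $B_{j-1}(Y')$. By (P.3) and Claim 4, at most $4KN\ln n/b$ of them end at vertices that are bad for $Y'$. If $C$ is large, then by (4.1) this is less than a $2^{-j}$ fraction of the fan.

Call these walks *spoiled*. Recursively, call a shorter initial segment spoiled if more than half of its one-edge continuations are spoiled. If the segment of length $0$ were spoiled, at least a $2^{-(j-1)}$ fraction of the fan would be spoiled. So we can pass to a subfamily of unspoiled walks in which each initial segment of length $i\le j-2$ has exactly $2^ih$ continuations.

None of these walks ends at a bad vertex. We can therefore extend each of them, without backtracking, by $2^{j-1}h$ different edges to vertices outside $B_j(Y')$. The robber now crosses the first edge of one of the extended walks. The remainders of the walks that begin with this edge form the required fan. ∎

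*Proof of Claim 4.* Fix $Y$. Reveal the edges with an end in $B_{j-2}(Y)$, or nothing if $j=1$. This determines $Q=B_{j-1}(Y)$. By (P.1), whp $|Q|\le(1+o(1))Nd^{j-1}=o(n)$ for all $Y$, so we need only consider such outcomes.

Next reveal the edges between $Q$ and $V\setminus Q$. Each vertex outside $Q$ lies in $W=V\setminus B_j(Y)$ independently, with probability at least $(1-p)^{|Q|}\ge\pi$. Thus $|W|<\pi n/2$ with probability at most $e^{-\pi n/10}$. Since $\pi n=32nb/d$ is much larger than $N\ln n$, this is $o(n^{-N})$.

The edges inside $V\setminus Q$ are still unrevealed. Let $M\subseteq V\setminus Q$ have size $k=\lceil4N\ln n/b\rceil=o(\pi n)$. The number of edges between $M$ and $W\setminus M$ is binomial, with mean at least $kp\pi n/4=8kb$. If all of $M$ is bad, this number is less than $kb$, which has probability at most $e^{-3kb}$. Finally, $n^{N+k}e^{-3kb}=o(1)$. ∎

### Proof of Lemma 4.2

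We need the following counts, which are proved in Section 5.

**Claim 5.** *Whp the following hold for all vertices $v$ and $u$.*

- *In case (a), at most $n^{\alpha-\zeta}$ sets of $r+1$ reduced walks of length $2j+2$ from $v$ to $u$ have a common first edge and a common last edge. Here $\zeta>0$ is a constant.*
- *In case (b), there are $O(\ln n/\Lambda)$ reduced walks of length at most $2j$ from $v$ to $u$.*

In case (b), choose $C$ so that $\rho$ exceeds this bound. We may also ensure that $\rho\ge\mu$, since $\mu\Lambda=O(\ln n)$. In case (a), $\rho\ge\mu$ holds automatically.

Suppose that there are $N=\lfloor\theta d^j/\rho\rfloor$ cops. Choose $\lambda\in(0,1)$ with $\theta<\lambda^{j-1}(1-\lambda)$, and then a constant $\Phi^*$ with
$$\lambda\Phi^*<1\quad\text{and}\quad\lambda\Phi^*+\theta\lambda^{-j}<\Phi^*.\tag{4.2}$$
Put $\beta=\lambda d$.

Suppose that the robber has arrived at $v$ from $v^-$ and it is his turn. A *threat* consists of a cop and a reduced walk from $v$ to that cop, of length $1\le\ell\le2j$, whose first step is not to $v^-$. Its *weight* is $\beta^{-\lceil\ell/2\rceil}$. Let $\Phi$ be the total weight of all threats, and let $\Phi_w$ be the total weight of those whose first step is to $w$. The robber maintains that no cop is on $v$ and that $\Phi\le\Phi^*$.

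Suppose that he moves to a neighbour $w\ne v^-$, and that a cop then moves from $u$ to $u'$, where possibly $u'=u$. Given a new threat from this cop, prepend $v$ to its walk. If $u'\ne u$, also append $u$, and cancel the last two steps if they backtrack. This injectively associates to each new threat a reduced walk from $v$ to $u$ whose first step is to $w$, and which is at most $2$ longer.

If this walk has length at most $2j$, it was a threat, and the weight has grown by a factor of at most $\beta$. Otherwise call the new threat *fresh*. A fresh threat has weight $\beta^{-j}$. If there are $F$ fresh threats, the new total weight is thus at most
$$\beta\Phi_w+F\beta^{-j}.\tag{4.3}$$

We show that, for all but $o(d)$ choices of $w$, every reply of the cops gives $F\le(1+o(1))\rho N$. In case (b) this holds for every $w$ by Claim 5.

In case (a), consider the reduced walks from $v$ to $u$ whose first step is to $w$. Let $s(w,u)$ count those of length $2j+1$. Let $t(w,u',u)$ count those of length $2j+2$ whose last edge is $u'u$. The cop on $u$ creates at most
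$$s(w,u)+\max_{u'}t(w,u',u)\le r+e(w,u),\qquad\text{where } e(w,u)=s(w,u)+\sum_{u'}\binom{t(w,u',u)}{r+1},$$
fresh threats. By (P.4) and Claim 5, $\sum_we(w,u)\le n^{\alpha-\zeta'}$ for some constant $\zeta'>0$. Hence, for all but $o(d)$ vertices $w$, the sum of $e(w,u)$ over all cops is at most $Nn^{-\zeta'/2}$, as required.

Among these $(1+o(1))d$ neighbours $w\ne v^-$, the robber chooses one with $\Phi_w\le(1+o(1))\Phi/d$. Then $\beta\Phi_w<1$ by (4.2). A cop on or next to $w$ would give $\Phi_w\ge1/\beta$, so the robber is not caught. By (4.2) and (4.3), the new total weight is at most $(1+o(1))(\lambda\Phi^*+\theta\lambda^{-j})\le\Phi^*$.

It remains to choose the starting vertex. Given the initial position of the cops, define $\Phi$ at each unoccupied vertex $v$, with no first step excluded. Its average is at most
$$(1+o(1))\frac{Nd^{2j}\beta^{-j}}n\le(1+o(1))\,\theta\lambda^{-j}\frac\mu\rho<\Phi^*.$$
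The robber imagines that he is at such a vertex with $\Phi\le\Phi^*$, and starts at the neighbour $w$ to which he would move. ∎

## 5. Proofs of Lemma 2.1 and Claim 5

We count walks with the following standard bound on extensions, in the spirit of Spencer [16]. Let $F$ be a fixed graph with a set $R$ of *roots*. For $R\subseteq S\subseteq V(F)$, put
$$f(S)=|V(F)\setminus S|-(1-\alpha)\big(e(F)-e(F[S])\big),$$
and let $f^*=\max_Sf(S)$.

**Lemma 5.1.** *For every $\varepsilon>0$, whp each injection $R\to V$ extends to at most $n^{f^*+\varepsilon}$ embeddings of $F$ in $G$.*

*Proof.* Fix the injection, let $X$ be the number of extensions, and let $k$ be a constant. To bound $\mathbb EX^k$, choose $k$ potential embeddings in turn. For each of them, let $S$ consist of the roots and the vertices mapped into earlier images. There are $O(1)$ choices for $S$ and the map on it, and at most $n^{|V(F)\setminus S|}$ choices for the rest. Every edge outside $F[S]$ is mapped to a new pair. Hence $\mathbb EX^k\le n^{kf^*+o(1)}$, and so $\mathbb P[X>n^{f^*+\varepsilon}]\le n^{-k\varepsilon+o(1)}$. Take $k>|R|/\varepsilon$ and apply a union bound. ∎

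Suppose that we add to a graph, edge by edge, a reduced walk whose ends already belong to the graph. Whenever the walk reaches a new vertex, its next edge is new as well. So the new edges split into runs, which we call *ears*, and an ear of length $\ell$ adds $\ell$ edges and $\ell-1$ vertices. When $F$ is built from $F[S]$ in this way, such an ear contributes $\ell\alpha-1$ to $f(S)$.

*Proof of Lemma 2.1.* For a set $A$ of size $a\le n/d$, the size of $B_1(A)\setminus A$ has distribution $\operatorname{Bin}(n-a,1-(1-p)^a)$. Its mean is $(1+O(ad/n))ad$, and is at least $(\frac12-o(1))ad$. By the Chernoff bounds, it is within a factor $1\pm d^{-1/3}$ of its mean with probability at least $1-n^{-2a}$. So whp this holds for all such $A$.

Iterating gives (P.1), with error $O(d^{-1/3}+d^i/n)$. Passing to a subset of size $\lfloor n/d\rfloor$ if necessary, we also get $|B_1(A)|\ge\frac14\min\{|A|d,n\}$ for every $A$. Iterating this gives (P.2).

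For (P.3), let $i$ be the largest integer with $i\alpha<1$, and fix an integer $h>2/(1-i\alpha)$. Start from two vertices, and repeatedly add a reduced walk of length at most $i$ between them that contains a new edge. If this can be done $h$ times, then $G$ contains a graph of bounded size built from at most two vertices by at least $h$ ears of length at most $i$. The expected number of such subgraphs is at most $n^{2-h(1-i\alpha)+o(1)}=o(1)$. Otherwise all the walks lie in a graph with at most $hi$ edges, and so their number is bounded.

For (P.4), the graph $F$ traced by a reduced walk of length $i$, rooted at its ends, has one of boundedly many forms. For every $S$, it arises from $F[S]$ by adding ears of total length at most $i$. Hence $f^*\le\max\{0,i\alpha-1\}$, and Lemma 5.1 applies. ∎

*Proof of Claim 5.* **Case (a).** Let $F$ be the union of $r+1$ such walks, rooted at $v$ and $u$. Let $vw$ and $u'u$ be their common first and last edges. Let $P_0,\dots,P_r$ be the distinct walks of length $2j$ from $w$ to $u'$ that remain when these edges are removed. There are boundedly many possible forms, so by Lemma 5.1 it suffices to show that $f(S)<\alpha$ for every $S$.

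Start from $F[S]$. Add $w$ with the edge $vw$ if $w$ is missing, and then $u'$ with the edge $u'u$ if $u'$ is missing. Each added vertex contributes $\alpha$ to $f(S)$. Now add the edge $u'u$ if it is still missing, and then $P_0,\dots,P_r$. Every ear contributes at most $-\gamma$, and an ear of length less than $2j$ contributes at most $-\gamma-\alpha$.

If no vertex was added in the first step, then $f(S)\le0$. If one was added, it had degree $1$ at that time but has degree at least $2$ in $F$. So there is an ear, and $f(S)\le\alpha-\gamma$. If two were added and some ear has length less than $2j$, then again $f(S)\le\alpha-\gamma$.

In the remaining case, each $P_i$ either is a single ear, whose inner vertices have degree $2$ in $F$, or adds nothing. A walk $P_i$ that adds nothing does not begin with $wv$, so it leaves $w$ along an earlier ear. It must then follow that ear to its end, and so equals an earlier walk, which is impossible. There are thus $r+1$ ears, and $f(S)=2\alpha-(r+1)\gamma<\alpha$.

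**Case (b).** By (P.3) we need only consider walks of length exactly $2j$ from $v$ to $u$. Also by (P.3), any given vertex is an inner vertex of at most $2jK^2$ of them. So from $M$ such walks we can greedily select $\Omega(M)-O(1)$ whose sets of inner vertices are pairwise disjoint and avoid $v$ and $u$. These walks are edge-disjoint.

The expected number of walks whose inner vertices avoid $v$ and $u$ is at most $2\mu$. Indeed, those with distinct inner vertices contribute at most $n^{2j-1}p^{2j}=\mu$. The others have an ear of length less than $2j$, and contribute $n^{-\alpha+o(1)}=o(\mu)$. Hence $h$ edge-disjoint walks of this kind exist for some pair $v,u$ with probability at most $n^2(2e\mu/h)^h$.

Take $h=\lceil C'\ln n/\Lambda\rceil$, which tends to infinity. Since $x=\mu/\ln n$ is bounded, so is $x\Lambda e^{\Lambda/2}=x\sqrt{x+1/x}\,\ln(x+1/x)$. For large $C'$ we therefore have $2e\mu/h\le e^{-\Lambda/2}$, and the probability is at most $n^{2-C'/2}=o(1)$. ∎

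## 6. Concluding discussion

We have determined the leading constant of $c(G(n,p))$ except at the exponents $\frac1{2j}$ and $\frac r{2jr+1}$ with $j,r\in\mathbb N$. At $\alpha=\frac r{2jr+1}$ with $r\ge2$, our proofs place $c(G(n,p))/d^j$ asymptotically between $\theta_j/r$ and $\theta_j/(r-1)$. At the turning points we find only the order of magnitude.

**Question 6.1.** How does the leading constant depend on $d$ at these exceptional exponents?

All our arguments take $j$ to be fixed, and so say nothing about $d=n^{o(1)}$. There the best bound we know of for $G(n,p)$ is $O(\sqrt n)$ from [14].

**Question 6.2.** Is $c(G(n,p))=O(\sqrt{n/\ln n})$ whp for all $p$ above the connectivity threshold?

Finally, it is asked in [8] whether the upper bounds given there for random hypergraphs are close to tight. The strategy in Lemma 4.1 uses little about the graph beyond Claim 4 and a bound on the number of short walks, and it may be useful for that problem.
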